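\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\cJ}{\mathcal J}

\title[The stability threshold for ground states]{The stability threshold for ground states of the NLS equation with an inverse-power potential on the star graph and in $\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 35Q55; Secondary: 35B35}
\keywords{Nonlinear Schr\"odinger equation, inverse-power potential, star graph, ground state, orbital stability}

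\begin{document}

\begin{abstract}
We study the focusing nonlinear Schr\"odinger equation with the potential $-\beta|x|^{-\alpha}$, in $\R^n$ and on a star graph with an attractive vertex. For $n\le3$ and every $L^2$-supercritical, energy-subcritical power, we prove that the mass of the ground state has exactly one critical point $\omega_*$ as a function of the frequency, and that it is a nondegenerate maximum. Consequently the standing wave is orbitally stable if $\omega<\omega_*$ and unstable if $\omega\ge\omega_*$. On the graph the same holds for the symmetric ground states, with respect to arbitrary perturbations. For $p\le1+4/n$ we obtain stability at all frequencies in every dimension. This proves a conjecture of C.~Wang in dimensions one, two and three.
\end{abstract}

\maketitle

\section{Introduction}
We consider the equation
\begin{equation}\label{NLS}
i\partial_tu=Hu-|u|^{p-1}u,\qquad H=-\Delta+V,\qquad V(x)=-\frac{\beta}{|x|^\alpha},
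\end{equation}
in two settings.
\begin{itemize}
\item[\bf G.] \textit{The star graph} $\Gamma$ with $N\ge2$ half-lines and the vertex condition
$$u_1(0)=\dots=u_N(0),\qquad \sum_{e=1}^Nu_e'(0)=-\gamma u_1(0),\qquad\gamma\ge0 .$$
Here we put $n=1$. The real line is the case $N=2$, $\gamma=0$.
\item[\bf E.] \textit{The Euclidean space} $\R^n$, $n\ge2$. For $\alpha=1$, $V$ is the Coulomb potential.
\end{itemize}
Throughout, $\beta>0$, $0<\alpha<\min\{2,n\}$, $p>1$, and $p<1+4/(n-2)$ if $n\ge3$.

Rose and Weinstein \cite{RW} proved that ground states of the NLS equation with a potential are stable when the frequency $\omega$ is close to its lowest value $\omega_0$. Fukuizumi and Ohta \cite{FOs,FOi} treated a class of potentials containing $V$. They also obtained, for large $\omega$, stability if $p<1+4/n$ and instability if $p>1+4/n$. The instability rests on the concavity of the energy along the $L^2$-invariant scaling, a condition which even implies blow-up \cite{FO}. On graphs with potentials, stable standing waves were constructed in \cite{CFN,Ard}. Ardila, Cely and Goloshchapova \cite{ACG} carried the concavity criterion over to $\Gamma$ and deduced instability for $p>5$ and large $\omega$.

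These results leave the intermediate frequencies undecided. For a pure $\delta$-interaction the profiles are explicit, and the answer is known: the waves are always stable if $p\le5$, and they lose stability at a single frequency if $p>5$ (see \cite{FOO,Oht,ACFN}). On the basis of computations for $n=1,2,3$, Wang \cite[Section 5]{Wang} conjectured the same picture for the inverse-power potential, with $5$ replaced by $1+4/n$. Fukaya, Ikeda and Kikuchi \cite{FIK} recently proved stability at all frequencies on the line for $p\le5$. We know of no earlier result giving a single threshold for \eqref{NLS} with a supercritical power.

In this paper we prove the whole conjecture for $n\le3$, its counterpart on $\Gamma$, and the part concerning $p\le1+4/n$ in all dimensions. We also decide the threshold frequency itself.

\subsection{Notation}
The norm of $L^m$ is $\|\cdot\|_m$, the real inner product of $L^2$ is $(\cdot,\cdot)_2$, and $\langle\cdot,\cdot\rangle$ is the duality pairing for $H^1$. Functions in $H^1(\Gamma)$ are continuous at the vertex. The operator $H$ is defined by the form
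$$\langle Hu,u\rangle=\|\nabla u\|_2^2+(Vu,u)_2-\gamma|u_1(0)|^2,$$
where the last term is absent in setting E. Its lowest eigenvalue is $-\omega_0<0$. A function is called \textit{symmetric} if it is radial (setting E) or the same on all edges (setting G). We regard it as a function of $r=|x|$.

\subsection{Standing waves and stability results}
The energy and the action are
$$E(u)=\frac12\langle Hu,u\rangle-\frac1{p+1}\|u\|_{p+1}^{p+1},\qquad S_\omega(u)=E(u)+\frac\omega2\|u\|_2^2 .$$
Equation \eqref{NLS} is locally well-posed in $H^1$ and conserves $E$ and $\|\cdot\|_2$ (see \cite{Caz} and \cite[Section 2]{ACG}). The function $e^{i\omega t}\phi$ is a solution if
\begin{equation}\label{S}
H\phi+\omega\phi-|\phi|^{p-1}\phi=0 .
\end{equation}
A \textit{ground state} is a nontrivial solution of \eqref{S} with least action. On $\Gamma$ we take the minimum among symmetric solutions, as in \cite[Subsection 4.3]{ACG}. For $N=2$ this is no restriction, by rearrangement. The following facts are essentially known.

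\begin{proposition}\label{GS}
For each $\omega>\omega_0$ there is a unique positive ground state $\phi_\omega$. It is symmetric and decreasing in $r$. The operator $L=H+\omega-p\phi_\omega^{p-1}$, acting on all of $L^2$, has trivial kernel and exactly one negative eigenvalue, which is simple. The map $\omega\mapsto\phi_\omega\in H^1$ is $C^1$, and it is $C^2$ if $p>2$.
\end{proposition}

Our main result describes the mass $M(\omega)=\|\phi_\omega\|_2^2$.

\begin{theorem}\label{mass}
$(i)$ If $p\le1+4/n$, then $M'(\omega)>0$ for all $\omega>\omega_0$.

$(ii)$ If $p>1+4/n$ and $n\le3$, then there is $\omega_*>\omega_0$ such that
$$M'>0\ \text{ on }(\omega_0,\omega_*),\qquad M'<0\ \text{ on }(\omega_*,\infty),\qquad M''(\omega_*)<0 .$$
Moreover, $M(\omega)\to0$ as $\omega\to\omega_0$ and as $\omega\to\infty$.
\end{theorem}

\begin{definition}
The wave $e^{i\omega t}\phi_\omega$ is orbitally stable if for each $\varepsilon>0$ there is $\delta>0$ such that every solution with $\|u(0)-\phi_\omega\|_{H^1}<\delta$ exists for all $t\ge0$ and satisfies $\inf_\theta\|u(t)-e^{i\theta}\phi_\omega\|_{H^1}<\varepsilon$. Otherwise it is orbitally unstable. No symmetry is imposed on $u(0)$.
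\end{definition}

\begin{theorem}\label{stab}
$(i)$ If $p\le1+4/n$, then $e^{i\omega t}\phi_\omega$ is orbitally stable for all $\omega>\omega_0$.

$(ii)$ If $p>1+4/n$ and $n\le3$, then $e^{i\omega t}\phi_\omega$ is orbitally stable for $\omega_0<\omega<\omega_*$ and orbitally unstable for $\omega\ge\omega_*$.
\end{theorem}

\begin{corollary}\label{two}
Let $p>1+4/n$ and $n\le3$. For $0<m<M(\omega_*)$ exactly two of the $\phi_\omega$ have mass $m$, one stable and one unstable. For $m=M(\omega_*)$ there is exactly one, and it is unstable. For larger $m$ there is none.
\end{corollary}

\begin{remark}
The supercritical case with $n\ge4$ remains open. Our argument uses $n\le3$ in several places, first through the sign of $(n-1)(3-n)$ in \eqref{Sigma}. Non-symmetric profiles on $\Gamma$ are not considered.
\end{remark}

The proof of Theorem \ref{mass}-$(i)$ combines the scaling identity with a sign property of $\partial_\omega\phi_\omega$. This idea goes back to McLeod, Stuart and Troy \cite{MST} (see also \cite{NTV,FIK}). For part $(ii)$ we show that $M'=0$ implies $M''<0$. At such a frequency $M''$ is a third variation of the energy at fixed mass, as in \cite{CP,Oht}. We compute it along a path that transports the density $\phi_\omega^2$, in the spirit of McCann's displacement interpolation \cite{McC}. For $p\ge5$ the path can be chosen so that every term has the right sign. For $p<5$ one region contributes with the wrong sign, and we control it by pointwise bounds on the displacement field.

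Section \ref{S2} contains the proof of Proposition \ref{GS} and pointwise properties of $\phi_\omega$. In Section \ref{S3} we introduce the displacement field, and in Section \ref{S4} we find the sign of $M''$. The theorems are proved in Section \ref{S5}. The Appendix deals with uniqueness and nondegeneracy on $\Gamma$.

\section{Properties of ground states}\label{S2}

\begin{proof}[\bf Proof of Proposition \ref{GS}]
Ground states exist and are the minimizers of $S_\omega$ on the Nehari manifold, and minimizing sequences are relatively compact in $H^1$. For this see \cite[Section 2]{FO} and \cite[Lemma 3.3 and Subsection 4.3]{ACG}. In particular,
\begin{equation}\label{quot}
\|\phi_\omega\|_{p+1}^{p-1}=\min\big\{\langle(H+\omega)u,u\rangle:\ u\text{ symmetric},\ \|u\|_{p+1}=1\big\}.
\end{equation}
In setting E, Fukaya \cite{Fuk} proved that the positive ground state is unique, radial and decreasing, and that $\ker L=\{0\}$. The Morse index is one by minimality. For setting G see Lemma \ref{app}.

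If $\omega_j\to\omega$, then $\phi_{\omega_j}$, multiplied by suitable constants tending to $1$, is a minimizing sequence at the frequency $\omega$. So $\phi_{\omega_j}\to\phi_\omega$ by uniqueness. The implicit function theorem now gives the regularity.
\end{proof}

Fix $\omega$, and write $\phi=\phi_\omega$ and $v=\partial_\omega\phi_\omega$, so that $Lv=-\phi$. Set
$$\tau=\frac{p-1}2,\qquad\sigma=n\tau,\qquad\kappa=\sigma-2,\qquad\rho=\frac{\sigma}{\tau+1}\in(0,2).$$
The supercritical case is $\kappa>0$. We use the variable $s=\log r$. A dot means $\partial_s=r\partial_r$, and $\int$ means $\int_\R\,ds$. Define
\begin{gather*}
\nu=r^n\phi^2,\qquad w=r^{-2}\nu,\qquad g=-\dot\phi/\phi,\qquad\ell=\tfrac n2-g,\qquad h=v/\phi,\\
q=\phi^{p-1},\qquad k=-\dot q=2\tau gq,\qquad W=(2-\alpha)|V| .
\end{gather*}
Thus $\dot\nu=2\ell\nu$ and $\dot w=(2\ell-2)w$. From now on, integrals of symmetric functions are divided by $|\mathbb S^{n-1}|$ or by $N$. Then $M=\int\nu$ and $M'=2\int\nu h$.

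Equation \eqref{S} reads
\begin{equation}\label{ric}
\dot g=g^2-(n-2)g+r^2(|V|+q-\omega).
\end{equation}
Differentiating it gives $\partial_s(w\dot g)=\nu(W+2q-k-2\omega)$. Therefore the operator
$$\cT f:=-\phi^{-1}L(\phi f)=\nu^{-1}\partial_s(w\dot f)+2\tau qf$$
satisfies
\begin{equation}\label{T}
\cT h=1,\qquad\cT\ell=\Psi:=2\omega-W+\kappa q,\qquad\dot\Psi=\alpha W-\kappa k .
\end{equation}
We also need $K=\frac{\tau}{\tau+1}\nu q$ and the Pohozaev function $\Pi=w\dot g-K$ (cf.\ \cite{SW,Fuk}). They satisfy
\begin{equation}\label{Pi}
\dot K=\nu(\rho q-k)=nK-\nu k,\qquad\dot\Pi=\nu\big(W+(2-\rho)q-2\omega\big).
\end{equation}

Let $\delta=1$ if $n=1$, and $\delta=2-\alpha$ if $n\ge2$. We call a smooth function $f$ of $s$ \textit{admissible} if it has two properties. As $r\to0$, it has a finite limit $f(-\infty)$, and $f-f(-\infty)$ and all its derivatives are $O(r^\delta)$. As $r\to\infty$, $f$ and each of its derivatives grow at most like a power of $r$. The next lemma justifies the integrations by parts below.

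\begin{lemma}\label{ends}
The functions $g,q,h$ are admissible, and $g/r\to\sqrt\omega$ as $r\to\infty$. As $r\to0$ we have $\dot h=O(r^2)$. If $n\ge2$, then $g\sim\frac{\beta}{n-\alpha}r^{2-\alpha}$ as $r\to0$, and $\Pi(-\infty)=0$. If $n=1$, then $\Pi(-\infty)=\frac\gamma N\phi^2|_{r=0}\ge0$.
\end{lemma}
\begin{proof}
By elliptic regularity, $\phi$ and $v$ are continuous up to $r=0$. Integrating \eqref{S} from the origin gives the asymptotics of $g$ for $n\ge2$, and $g/r\to\gamma/N$ for $n=1$. Then \eqref{ric} gives $\Pi(-\infty)$. Also $w\dot h=r^{n-1}(\phi v'-v\phi')\to0$, so $\cT h=1$ yields $\dot h=O(r^2)$.

At infinity $V-q\to0$, so the decaying solution $\phi$ satisfies $\phi'/\phi\to-\sqrt\omega$. For large $r$ the potential of $L$ is positive and $L(r^2\phi)=-(4\ell+2\tau r^2q)\phi\ge\phi$. Hence $|v|\le Cr^2\phi$ there, by comparison, and $w\dot h=\int_s^\infty\nu(2\tau qh-1)$. Higher derivatives are estimated at both ends by differentiating \eqref{ric} and $\cT h=1$.
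\end{proof}

\begin{lemma}\label{hdec}
We have $\Pi>0$, $\dot g>0$, $g>0$ and $\dot h<0$ on $\R$.
\end{lemma}
\begin{proof}
By \eqref{Pi}, $\dot\Pi/\nu$ is strictly decreasing. Since $\Pi(-\infty)\ge0=\Pi(\infty)$, we get $\Pi>0$. Hence $\dot g>0$ and $g>0$.

Put $f=-w\dot h/(\nu q)$. Then $\cT h=1$ becomes $\dot f+(n-2(\tau+1)g)f=2\tau h-1/q$. Differentiating and using $\dot h=-r^2qf$, we find
$$\frac1{\nu q}\,\partial_s(\nu q\dot f)=2(\tau+1)\frac\Pi wf-\frac{2\tau g}q .$$
Moreover, $\nu q\dot f\to0$ at $\pm\infty$. On a component of $\{f<0\}$ the function $\nu q\dot f$ would decrease strictly from a nonpositive value to a nonnegative one. Thus $f\ge0$. At a zero of $f$ we would have $\dot f=0$ and $\ddot f<0$, so $f>0$.
\end{proof}

Let $\Sigma=\Pi+w(\ell-\frac12)$. From \eqref{ric} and \eqref{Pi} we compute
\begin{equation}\label{Sigma}
\Sigma-\dot\Sigma=\alpha|V|\nu+(n-1)K+\tfrac12(n-1)(3-n)w .
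\end{equation}

\begin{lemma}\label{shape}
Let $n\in\{2,3\}$ and $\kappa>0$. Then:

$(i)$ $\dot g\le2g$, and consequently $\dot k\le2k$;

$(ii)$ $w(\frac12-\ell)\le\Pi$ and $K\le2w+\Pi$;

$(iii)$ the set $\{\dot\Psi<0\}$ is an interval, possibly empty.
\end{lemma}
\begin{proof}
Put $\chi=\dot g/g>0$ and $T=2\tau g$, and let
$$a_0=\chi+n-2-g=\frac{r^2}g(|V|+q-\omega),\qquad a_1=\frac{r^2}g\,\alpha|V|,\qquad a_2=\frac{r^2}g\,Tq .$$
By Lemma \ref{ends}, $\chi(-\infty)=2-\alpha$. Differentiating $a_0$ twice, we obtain
\begin{align}
\dot\chi&=g\chi+(2-\chi)a_0-a_1-a_2,\label{chi1}\\
\ddot\chi&=(4-n-2\chi+2g)\dot\chi+2g\chi(\chi-1)-(2-\alpha-\chi)a_1-(2-T)a_2.\label{chi2}
\end{align}

$(i)$ The function $e=g/r^2$ increases on $\{\chi>2\}$ and tends to $0$ at $+\infty$. So a component $(s_1,s_2)$ of this set is bounded, and $\dot\chi(s_1)\ge0\ge\dot\chi(s_2)$. At both endpoints \eqref{chi1} gives
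$$r^{-2}\dot\chi=2e-\frac{\alpha|V|}{r^2e}-2\tau q .$$
The right-hand side is strictly larger at $s_2$ than at $s_1$, a contradiction. Thus $\chi\le2$, and $\dot k=(\chi-T)k\le2k$.

$(ii)$ By \eqref{Sigma}, $\Sigma/r$ decreases to $0$. So $\Sigma>0$, which is the first inequality. Then $K+\Pi=w\dot g\le2wg=(n-1)w+2w(\frac12-\ell)\le2w+2\Pi$.

$(iii)$ The logarithmic derivative of $k/W$ is $Y=\chi+\alpha-T$, and $Y(-\infty)=2$. It suffices to show that $Y$ stays negative once it is negative. If not, there is $s_2$ with $Y(s_2)=0$, $\dot Y(s_2)\ge0$, and $Y<0$ just to the left of $s_2$.

Suppose first that $T(s_2)\ge2$. At $s_2$ we have $T=\chi+\alpha>\alpha$, hence $a_1+a_2>\alpha a_0$. Since $g<T$, \eqref{chi1} gives $\dot Y<(2-\chi)a_0-a_1-a_2$. If $a_0\ge0$, this is less than $(2-T)a_0\le0$. If $a_0<0$, it is negative by $(i)$. Both contradict $\dot Y(s_2)\ge0$.

Hence $T<2$ on $(-\infty,s_2]$. Let $s_1$ be a minimum point of $Y$ on this half-line. There $\dot\chi=T\chi>0$ and $\chi<T-\alpha<\chi(-\infty)$. So the minimum of $\chi$ on $(-\infty,s_1]$ is attained at an interior point and is less than $2-\alpha$. At that point \eqref{chi2} forces $\chi>1$. Thus $\chi(s_1)>1$. Using \eqref{chi2} and $2g<nT/2$, we get at $s_1$
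$$\ddot Y<T\chi(4-n-3\chi+2g-T)+2g\chi(\chi-1)\le T\chi\big(2-3\chi+\tfrac n2(\chi-1)\big)<0 .$$
This is impossible at a minimum.
\end{proof}

\section{The displacement field}\label{S3}
In this section and the next we assume that
\begin{equation}\label{crit}
n\le3,\qquad\kappa>0,\qquad M'(\omega)=0 .
\end{equation}
In particular $p>2$, so $E\in C^3(H^1)$.

\begin{lemma}\label{pos}
If $z\in H^1$ is real and $(z,\phi)_2=0$, then $\langle Lz,z\rangle\ge0$.
\end{lemma}
\begin{proof}
We have $\langle Lv,v\rangle=\langle Lv,z\rangle=0$. If $\langle Lz,z\rangle<0$, then $L\le0$ on the plane spanned by $v$ and $z$. This contradicts Proposition \ref{GS}.
\end{proof}

Since $\int\nu h=0$, we can define
\begin{equation}\label{eta}
\eta=\frac2\nu\int_{-\infty}^s\nu h=-\frac2\nu\int_s^\infty\nu h,\qquad y=\dot\eta,\qquad\text{so that}\quad h=\ell\eta+\frac y2 .
\end{equation}
To first order, raising the frequency by $t$ moves the mass located at $r$ to $r(1-t\eta)$. The function $\eta$ is admissible. Put
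$$Df=\dot f-2f,\qquad A=3w\dot g-\tau\nu q=3\Pi+(2-\tau)K,$$
\begin{equation}\label{Q}
\cQ f=-\tfrac12\partial_s(w\dot f)+(2w\ell+A)f=-\tfrac12r^{-2}\partial_s(\nu Df)+Af .
\end{equation}
For every smooth $\psi$ we have
\begin{equation}\label{id}
\nu\,\partial_s\cT\big(\ell\psi+\tfrac12\dot\psi\big)=\nu\dot\Psi\psi-\partial_s(\cQ\dot\psi).
\end{equation}
Indeed, with $f=\dot\psi$, \eqref{T} gives $\cT(\ell\psi+f/2)=\Psi\psi+Y/\nu$, where
$$Y=\tfrac12\partial_s(w\dot f)+\partial_s(w\ell f)+w\dot\ell f+\tau\nu qf .$$
Let $Y_1=w(\ell\dot f-\dot\ell f+2\ell^2f)$. Then $2\ell Y-\nu\Psi f=\dot Y_1$ and $Y-Y_1=-\cQ f$, and \eqref{id} follows.

\begin{lemma}\label{cone}
We have $\eta>0$, $y\ge-\eta$, and $\eta(\infty)=1/(2\omega)$.
\end{lemma}
\begin{proof}
The function $h$ is decreasing and $\int\nu h=0$. Hence $\eta>0$ and $\eta(-\infty)=\frac2nh(-\infty)>0$. Since $\eta=\int_s^\infty\nu h\big/\int_s^\infty\nu\ell$, three applications of l'H\^opital's rule give
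$$\lim_{s\to\infty}\eta=\lim\frac h\ell=\lim\frac{w\dot h}{w\dot\ell}=\lim\frac{1-2\tau qh}{\Psi-2\tau q\ell}=\frac1{2\omega}.$$

Let $\psi_1,\psi_2$ be admissible, with $\psi_2=0$ near $-\infty$. Put $z_j=\phi(\ell\psi_j+\frac12\dot\psi_j)$ and $\xi_j=\psi_j+\dot\psi_j$. Then $(z_j,\phi)_2=\frac12\int\partial_s(\nu\psi_j)=0$. By \eqref{id} and integration by parts,
\begin{equation}\label{hess}
2\langle Lz_1,z_2\rangle=\int\big(\nu\dot\Psi\psi_1\psi_2+\dot\psi_2\cQ\dot\psi_1\big)=\int\big(\tfrac12w\dot\xi_1\dot\xi_2+A_1\xi_1\xi_2-A_2\psi_1\psi_2\big).
\end{equation}
Here $A_1=3\Sigma+(2-\tau)K$ and, by \eqref{Pi} and \eqref{Sigma},
$$A_2=A_1-\dot A_1-\nu\dot\Psi=\nu\big(\alpha(\alpha+1)|V|+(n-1)\tau(q+k)\big)+\tfrac32(n-1)(3-n)w>0 .$$

Let $\xi=\max\{-\eta-y,0\}$, which vanishes near $-\infty$, and let $\psi=r^{-1}\int_0^r\xi\,dr\ge0$. Then $\psi+\dot\psi=\xi$, and by approximation $\psi$ may be used in \eqref{hess}. The pair $(\eta,\psi)$ has $z_1=v$, so it gives
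$$\int\big(\tfrac12w\dot\xi^2+A_1\xi^2\big)=-\int A_2\eta\psi .$$
The pair $(\psi,\psi)$ and Lemma \ref{pos} now give $\int A_2\psi(\eta+\psi)\le0$. Hence $\psi=0$ and $\xi=0$.
\end{proof}

Let $\zeta=n\eta+y\ge0$, and let $\mathbb E_rf=nr^{-n}\int_0^rf(r')r'^{\,n-1}dr'$ denote the average over the ball of radius $r$. Note that $\mathbb E_r\zeta=n\eta$. We use two families of maps with $R_t=r(1-t\eta)+O(t^2)$:
\begin{equation}\label{paths}
\text{(a)}\ \ R_t=r\Big(\mathbb E_r\frac1{1+t\zeta}\Big)^{1/n},\qquad\qquad\text{(b)}\ \ R_t=\frac r{1+t\eta}.
\end{equation}
Let $\cJ_t=(R_t/r)^{n-1}\partial_rR_t$. The function $u_t$ given by $u_t(R_t(r))=\phi(r)\cJ_t^{-1/2}$ has, formally, mass $M$ and energy
\begin{equation}\label{Et}
\frac12\int\frac{w}{(\partial_rR_t)^2}\Big(g+\frac{\dot\cJ_t}{2\cJ_t}\Big)^2-\frac\beta2\int\nu R_t^{-\alpha}-\frac1{p+1}\int\nu q\cJ_t^{-\tau}-\frac\gamma{2N}\frac{\phi^2}{\cJ_t}\Big|_{r=0}.
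\end{equation}
Let $E_3$ be the number obtained from \eqref{Et} by replacing each integrand, and the vertex term, by the coefficient of $t^3$ in its Taylor expansion at $t=0$.

\begin{lemma}\label{third}
For both families in \eqref{paths}, $M''(\omega)=12E_3$.
\end{lemma}
\begin{proof}
Differentiating \eqref{S} twice gives $L\partial_\omega^2\phi+2v+S_\omega'''(\phi)(v,v)=0$. Pairing with $v$, we get
\begin{equation}\label{M2}
\tfrac12M''=\|v\|_2^2+(\phi,\partial_\omega^2\phi)_2=3\|v\|_2^2+S_\omega'''(\phi)(v,v,v).
\end{equation}
In \eqref{paths} replace $\eta$ by $\vartheta(r/j)\eta$, and change $\zeta$ accordingly. Here $\vartheta$ is smooth, compactly supported and equal to $1$ on $[0,1]$. For small $t$ the map $R_t$ is then a diffeomorphism, and by admissibility $t\mapsto u_t$ is a smooth curve in $H^1$ with constant mass. Write $u_t=\phi+tv_j+t^2z_j+O(t^3)$. Then $2(\phi,z_j)_2=-\|v_j\|_2^2$. Since $S_\omega'(\phi)=0$, the coefficient of $t^3$ in $E(u_t)$ is
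$$\langle Lv_j,z_j\rangle+\tfrac16S_\omega'''(\phi)(v_j,v_j,v_j).$$
For $r<j$, the functions $v_j,z_j$ and the Taylor coefficients of the integrands in \eqref{Et} do not depend on $j$, and $v_j=v$ by \eqref{eta}. For $r>j$, they and their derivatives decay exponentially, uniformly in $j$. Letting $j\to\infty$ and using $Lv=-\phi$, we find $E_3=\frac12\|v\|_2^2+\frac16S_\omega'''(\phi)(v,v,v)$. It remains to compare with \eqref{M2}.
\end{proof}

\section{The sign of the third variation}\label{S4}
This section is devoted to the following statement.

\begin{proposition}\label{key}
Under \eqref{crit}, $M''(\omega)<0$.
\end{proposition}

\subsection{The case $p\ge5$}
Here $n\le2$ and $\tau\ge2$. We use family (a), for which $\cJ_t^{-1}=1+t\zeta$, and examine the terms of \eqref{Et}.

The vertex term is affine in $t$. The nonlinear term contributes $-\frac1{p+1}\binom\tau3\int\nu q\zeta^3\le0$ to $E_3$. The first integrand is $w(R_t/r)^{2n-2}(g+tf)^2$, where $f=g\zeta-\dot\zeta/2$. For $n=1$ it is quadratic in $t$. For $n=2$ it is $w$ times the average, over $r'<r$, of
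$$\frac{(g(r)+tf(r))^2}{1+t\zeta(r')}.$$
The coefficient of $t^3$ in this quotient is $-\zeta(r')\big(f(r)-g(r)\zeta(r')\big)^2\le0$.

It remains to consider the potential. Let $\theta=\alpha/n\in(0,1)$ and $m_j=\mathbb E_r\zeta^j$. Since $\zeta\ge0$, the Cauchy--Schwarz inequality gives $x:=m_2/m_1^2\ge1$ and $m_3\ge x^2m_1^3$. The coefficient of $t^3$ in $(R_t/r)^{-\alpha}$ therefore satisfies
\begin{align*}
\theta\Big(m_3-(\theta+1)m_1m_2+\frac{(\theta+1)(\theta+2)}6m_1^3\Big)&\ge\theta m_1^3\Big(x^2-(\theta+1)x+\frac{(\theta+1)(\theta+2)}6\Big)\\
&\ge\frac{\theta(1-\theta)(2-\theta)}6\,m_1^3>0 .
\end{align*}
Hence $E_3<0$, which proves Proposition \ref{key} for $p\ge5$.

\subsection{The case $p<5$}
Now $n\in\{2,3\}$ and $2/n<\tau<2$. In particular $A>0$. We use family (b).

\begin{lemma}\label{formula}
We have
\begin{equation}\label{I}
\begin{split}
M''={}&\int\Big(6wy(Dy+y)^2+\big(12\Pi+(2-\tau)(\tau+5)K\big)y^3-3\kappa(\tau+1)K\eta y^2\Big)\\
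&+\int\nu\eta^3\big((\alpha-1)\alpha W-(\sigma-1)\kappa k\big).
\end{split}
\end{equation}
\end{lemma}
\begin{proof}
Let $\Lambda=1+t\eta$ and
$$j=\frac1{\partial_rR_t}=\frac{\Lambda^2}{\Lambda-ty}=1+t(\eta+y)+t^2j_2+t^3j_3+\dots,\qquad j_2=y^2,\quad j_3=y^3-\eta y^2 .$$
Then $\cJ_t^{-1}=\Lambda^{n-1}j$. The first integrand in \eqref{Et} is $wX^2$, where $X=(\ell-\frac12)j+\frac12\partial_sj-\frac{n-1}2\Lambda$. The Taylor coefficients of $X$ are
$$X_0=-g,\qquad X_1=-g\eta+\ell y+\tfrac12\dot y,\qquad X_m=(\ell-\tfrac12)j_m+\tfrac12\partial_sj_m\quad(m=2,3).$$
For $m=2,3$ and admissible $f$ we have $2\int wfX_m=\int wj_m(f-\dot f)$. Hence
\begin{align*}
2\int w(X_0X_3+X_1X_2)&=\int w\big((2\dot g+\ell)y^3+(\tfrac12-\ell)y^2\dot y-\tfrac12y^2\ddot y\big)\\
&=\int wy\big((\dot y-y)^2+2\dot gy^2\big).
\end{align*}
In the last step we integrated $y^2\ddot y$ by parts and used $\int w(\ell-1)y^3=-\frac32\int wy^2\dot y$. So the kinetic term contributes $\int\big(6wy(Dy+y)^2+12(\Pi+K)y^3\big)$ to $12E_3$.

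The coefficient of $t^3$ in $\cJ_t^{-\tau}=\Lambda^\sigma(1-ty/\Lambda)^{-\tau}$ is
$$\frac\tau6\Big((\sigma-1)\kappa\big(n\eta^3+\partial_s(\eta^3)\big)+3\kappa(\tau+1)\eta y^2+(\tau+1)(\tau+2)y^3\Big).$$
Since $nK-\dot K=\nu k$, the nonlinear term contributes
$$-\int\big((\sigma-1)\kappa\nu k\eta^3+3\kappa(\tau+1)K\eta y^2+(\tau+1)(\tau+2)Ky^3\big).$$
The potential contributes $-6\binom\alpha3\int\nu|V|\eta^3=\alpha(\alpha-1)\int\nu W\eta^3$. The sum of the three contributions is \eqref{I}.
\end{proof}

For $f$ with $\nu f\in L^1(\R)$, set $\overline f=M^{-1}\int\nu f$. With $\mu(s)=M^{-1}\int_{-\infty}^s\nu$, define
\begin{equation}\label{C}
\cC[f](s)=\int_{-\infty}^s\nu(f-\overline f)=(1-\mu(s))\int_{-\infty}^s\nu f-\mu(s)\int_s^\infty\nu f .
\end{equation}
If $f$ is nonincreasing, then $\cC[f]\ge0$. Since $\Pi$ and $K$ vanish at $\pm\infty$, \eqref{Pi} gives
\begin{equation}\label{means}
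\begin{gathered}
\Pi=\cC[W]+(2-\rho)\cC[q],\qquad K=\rho\,\cC[q]-\cC[k],\\
2\omega=\overline W+(2-\rho)\overline q,\qquad\overline k=\rho\overline q .
\end{gathered}
\end{equation}
We introduce
$$F=\cQ y,\qquad G=-\tfrac12r^{-2}\partial_s(\nu y)=-w\dot h-\eta(\Pi+K).$$
By \eqref{id} and $\cT h=1$ we have $\dot F=\nu\eta\dot\Psi$. By \eqref{eta} and $\cT h=1$,
\begin{equation}\label{aux}
\partial_s(\nu\eta q)=\nu(2hq-\eta k),\qquad\partial_s(-w\dot h-\tau\nu\eta q)=\nu(\tau\eta k-1).
\end{equation}
All the functions being differentiated vanish at $\pm\infty$. Therefore
\begin{equation}\label{FG}
F=\cC[\eta\dot\Psi],\qquad G=\tau\cC[\eta k]+\eta(\tau K-\Pi),\qquad\overline{\eta\dot\Psi}=0,\qquad\tau\,\overline{\eta k}=1 .
\end{equation}
Let $I$ be an interval, and let $\Phi$ be admissible and vanish at the finite endpoints of $I$. Then
\begin{equation}\label{test}
\int_IF\Phi=\int_I\big(\tfrac12w\,Dy\,D\Phi+Ay\Phi\big),\qquad\int_IG\Phi=\tfrac12\int_Iwy\,D\Phi .
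\end{equation}

\begin{lemma}\label{uni}
There is $s_0\in[-\infty,\infty]$ such that $y\ge0$ on $J:=(-\infty,s_0)$ and $y\le0$ on $\R\setminus J$.
\end{lemma}
\begin{proof}
By Lemma \ref{shape}-$(iii)$ and $F(\pm\infty)=0$, the function $F$ is first nonnegative and then nonpositive. If $I$ is a component of $\{y\ne0\}$, then $\int_IFy>0$ by \eqref{test}. So $F$ has the sign of $y$ somewhere in $I$. Thus no component of $\{y<0\}$ lies to the left of a component of $\{y>0\}$.
\end{proof}

The terms of \eqref{I} that are cubic in $y$ have the wrong sign on $J$. To control them we set
$$c=\min\{2,\sigma-1\}\in(1,2],\qquad b=\frac{(2-\tau)\big(c-(\tau-1)_+\big)}3+\frac{\kappa(\tau+1)}2,\qquad B=c\Pi+bK .$$
We have
\begin{equation}\label{b}
b\ge\kappa,\qquad\text{and}\qquad b\ge\kappa(\tau+1)/\tau\quad\text{if }\tau\le\tfrac45 .
\end{equation}
The first inequality is clear for $\tau\ge1$. For $\tau<1$ we have $n=3$, $\kappa<1$ and $b\ge\frac13+\frac56\kappa$. The second is equivalent to $\kappa(\tau+3)\le2\tau$, that is, to $3\tau^2+5\tau\le6$, which holds for $\tau\le\frac45$.

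\begin{lemma}\label{Fbound}
On $J$ we have $F\le\eta(\alpha\cC[W]+bK)$. If $\kappa\le1$, then $y\le\frac53\eta$ on $\R$.
\end{lemma}
\begin{proof}
\textit{Step 1.} We claim that
\begin{equation}\label{lam}
F\le\eta\big(\alpha\cC[W]+\lambda\kappa\nu q\big)\quad\text{on }J
\end{equation}
with $\lambda=1$. We also claim it with $\lambda=\frac\tau{\tau+1}$, provided that
\begin{equation}\label{cond}
(1-\tau)y\le\kappa\eta\quad\text{on }\R .
\end{equation}
Put $U=\kappa(2\lambda hq+(1-\lambda)\eta k)$, and write $U=\eta U_0+\lambda\kappa qy$. For $\lambda=1$ we have $U=2\kappa qh$ and $U_0=2\kappa q\ell$. For $\lambda=\frac\tau{\tau+1}$ we have $U=2\lambda\kappa q(h+g\eta)$ and $U_0=n\lambda\kappa q$. In this second case, by Lemma \ref{shape}-$(i)$ and \eqref{cond},
$$\partial_s\big(q(h+g\eta)\big)=q\big(\dot h+(\dot g-\sigma g)\eta+(1-\tau)gy\big)\le0 .$$
So in both cases the positive parts of $U$ and $U_0$ are nonincreasing.

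Fix $s_1\in J$, and let $\eta_1=\eta(s_1)$ and $\tilde\eta=\min\{\eta,\eta_1\}$. By Lemma \ref{uni}, $\tilde\eta=\eta$ is nondecreasing on $(-\infty,s_1]$, and $\tilde\eta$ is nonincreasing on $[s_1,\infty)$. The function $Z=\alpha\tilde\eta\,\cC[W]+\lambda\kappa\nu\eta q-F$ vanishes at $\pm\infty$. By \eqref{aux}, almost everywhere
$$\dot Z=\alpha\,\cC[W]\,\partial_s\tilde\eta+\alpha\nu W(\tilde\eta-\eta)+\nu\big(U-\alpha\overline W\tilde\eta\big).$$
If $U(s_1)\ge\alpha\overline W\eta_1$, then $\dot Z\ge0$ on $(-\infty,s_1)$, and so $Z(s_1)\ge0$.

Otherwise $U<\alpha\overline W\eta_1$ on $[s_1,\infty)$. Since $y(s_1)\ge0$, also $U_0<\alpha\overline W$ there. At the points $s>s_1$ where $\eta<\eta_1$ we have $y\le0$, hence $U\le\eta U_0<\alpha\overline W\eta$. Thus $\dot Z\le0$ on $(s_1,\infty)$, and again $Z(s_1)\ge0$. This proves the claim.

If $\tau\ge1$, then \eqref{cond} holds, because $y\ge-\eta$ and $\kappa\ge\tau-1$.

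\textit{Step 2.} Let $\kappa\le1$. If $n=3$, then $\kappa\le\tau\le1$, and \eqref{lam} with $\lambda=1$ gives $F\le\eta(2\Pi+2K)$ on $J$. If $n=2$, then $1<\tau\le\frac32$, and the other value of $\lambda$ gives $F\le\eta(2\Pi+K)$ on $J$.

Suppose that $y-\frac53\eta$ is positive somewhere. Since $\eta$ has finite positive limits at $\pm\infty$, this function has a positive local maximum, which lies in $J$. There $\dot y=\frac53y$ and $\ddot y\le\frac{25}9y$. By \eqref{Q} and Lemma \ref{shape}-$(ii)$,
$$F\ge y\big(A+\tfrac13w(\ell-\tfrac12)+\tfrac49w\big)>\tfrac53\eta\big(\tfrac{22}9\Pi+(\tfrac{20}9-\tau)K\big).$$
This contradicts the upper bound in both dimensions. Hence $y\le\frac53\eta$.

\textit{Step 3.} If $\frac45\le\tau<1$, then $\frac53(1-\tau)\le\kappa$, so \eqref{cond} follows from Step 2. We may therefore use \eqref{lam} with $\lambda=\frac\tau{\tau+1}$ whenever $\tau\ge\frac45$, and with $\lambda=1$ otherwise. By \eqref{b}, $\lambda\kappa\nu q\le bK$ in both cases.
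\end{proof}

\begin{lemma}\label{red}
Suppose that $\theta=0$, or that $\kappa\le1$ and $0\le\theta\le1$. Then
$$M''<6\int_J(F+\theta G-\eta B)\,y^2 .$$
\end{lemma}
\begin{proof}
Since $\alpha-1<c\le\sigma-1$, the last integral in \eqref{I} is strictly less than
$$c\int\nu\eta^3\dot\Psi=-2c\int F\eta y=-c\int\big(w\eta(Dy)^2+wy^2Dy+2A\eta y^2\big),$$
where we used \eqref{test}. Insert this bound in \eqref{I}. As $6(Dy+y)^2-cy\,Dy\ge0$, the resulting integrand is nonpositive wherever $y\le0$. So we may restrict the integration to $J$.

Taking $\Phi=y^2$ in \eqref{test}, we get
$$\int_J(F+G)y^2=\int_J\big(wy(Dy+y)^2+Ay^3\big),\qquad\int_JGy^2=\int_Jw(y^2Dy+y^3).$$
Let $e=(2-\tau)(\tau-1)_+\le\frac14$. Since $2cA+3\kappa(\tau+1)K=6B+2eK$, we arrive at
\begin{gather*}
M''<6\int_J(F+G-\eta B)y^2+\mathcal R,\\
\mathcal R=\int_J\Big(eK(y-2\eta)y^2-6\Pi y^3-cw\big(\eta(Dy)^2+y^2Dy\big)\Big).
\end{gather*}
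Integration by parts gives $\int_Jwy^2Dy=-\frac23\int_Jw(\ell+2)y^3$. Hence, by Lemma \ref{shape}-$(ii)$ and $c\le2$,
$$\mathcal R+6\int_JGy^2\le\int_J\Big(\tfrac14K-6\Pi-(4-\tfrac23c)w(\ell-\tfrac12)-(4-\tfrac53c)w\Big)y^3\le0 .$$
This is the assertion for $\theta=0$.

If $\kappa\le1$, then $y\le\frac53\eta$. So on $J$ we have $\eta(Dy)^2\ge-2y^2Dy-y^4/\eta\ge-2y^2Dy-\frac53y^3$, and
$$\mathcal R\le\int_J\Big(-6\Pi y^3+cw\big(y^2Dy+\tfrac53y^3\big)\Big)=\int_J\Big(-6\Pi+\tfrac23cw(\tfrac12-\ell)\Big)y^3\le0 .$$
This is the assertion for $\theta=1$. The other values follow by taking convex combinations.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{key} for $p<5$]
It suffices to find $\theta$, allowed in Lemma \ref{red}, such that $F+\theta G\le\eta B$ on $J$. Note that $\alpha>c$ implies $c=\sigma-1$ and $\kappa<1$.

\textit{Case 1: $\alpha\le c$.} Take $\theta=0$ and apply Lemma \ref{Fbound}, recalling that $\cC[W]\le\Pi$. This case contains the Coulomb potential.

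\textit{Case 2: $c<\alpha<\rho$.} Take $\theta=\alpha-c$. Then $0<\theta<\rho-\sigma+1=1-\frac{n\tau^2}{\tau+1}$. This forces $n=3$, $\tau<\frac45$ and $\theta<\frac15$. In particular $\rho<\frac43$.

Fix $s_1\in J$, and let the index $1$ denote values at $s_1$. For $s<s_1$ we have $\eta\le\eta_1$. For $s>s_1$, Lemma \ref{cone} gives $\eta\ge\eta_1r_1/r$. Since $k/r^2$ is nonincreasing, we also have $k(1-r_1/r)\le k(1-r_1^2/r^2)\le2(q_1-q)$ for $s>s_1$. By \eqref{C},
$$\cC[\eta k](s_1)\le\eta_1\cC[k](s_1)+2\eta_1\mu_1\int_{s_1}^\infty\nu(q_1-q)\le\eta_1\big(\cC[k]+2\cC[q]\big)(s_1).$$
Thus \eqref{FG} and \eqref{means} give $G\le\eta(\tau(\rho+2)\cC[q]-\Pi)\le\eta(3\cC[q]-\Pi)$ on $J$. Since $3\theta<\frac35<\alpha(2-\rho)$, Lemma \ref{Fbound} yields
$$F+\theta G\le\eta(\alpha\Pi-\theta\Pi+bK)=\eta B .$$

\textit{Case 3: $\alpha>c$ and $\alpha\ge\rho$.} Take $\theta=1$. As $\kappa<1$, we have $\kappa<\tau$, so $P:=\alpha W+(\tau-\kappa)k$ is positive. By \eqref{FG},
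$$F+G=\cC[\eta P]+\eta(\tau K-\Pi),\qquad\overline{\eta P}=1 .$$
We must therefore show that $\cC[\eta P]\le\eta X$ on $J$, where $X=\sigma\Pi+(b-\tau)K$. We use three facts.

First, $\cC[P]\le X$. Indeed, $\cC[P]=\alpha\cC[W]+(\tau-\kappa)(\rho\,\cC[q]-K)$, while $\alpha<\sigma$, $\kappa\le b$, and $(\tau-\kappa)\rho\le(2\tau-\kappa)\rho=\sigma(2-\rho)$.

Second, $X\ge0$. The function $2q+k$ is nonincreasing by Lemma \ref{shape}-$(i)$. So $K\le(2+\rho)\cC[q]$, and $\sigma\Pi\ge aK$ with $a=\sigma(2-\rho)/(2+\rho)$. If $n=2$, then $a=\frac{2\tau}{2\tau+1}\ge\frac23$ and $b=\tau-\frac23+\frac13(2\tau+1)(\tau-1)$. If $n=3$, then $a=\frac{3\tau(2-\tau)}{5\tau+2}\ge\frac13$ and $b\ge\frac13+\frac\kappa3=\tau-\frac13$. In both cases $a+b\ge\tau$.

Third, $\overline P\ge2\omega$. Lemma \ref{pos} with $z=\phi\ell$ gives $0\le-2\int\nu\ell\Psi=\int\nu\dot\Psi$, that is, $\alpha\overline W\ge\kappa\rho\overline q$. By \eqref{means} and $\alpha>1$,
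$$\overline P-2\omega=(\alpha-1)\overline W+\kappa(1-\rho)\overline q\ge\kappa\Big(1-\frac\rho\alpha\Big)\overline q\ge0 .$$

Now let $s_1\in J$ and $\eta_1=\eta(s_1)$. By Lemmas \ref{cone} and \ref{uni}, $\eta\le\eta_1$ to the left of $s_1$, and $\eta\ge\min\{\eta_1,\frac1{2\omega}\}$ to the right. If $\eta_1\le\frac1{2\omega}$, then \eqref{C} gives $\cC[\eta P]\le\eta_1\cC[P]\le\eta_1X$ at $s_1$. If $\eta_1>\frac1{2\omega}$, then
$$\cC[\eta P](s_1)=\int_{s_1}^\infty\nu(1-\eta P)\le\frac1{2\omega}\int_{s_1}^\infty\nu(\overline P-P)=\frac{\cC[P](s_1)}{2\omega}\le\eta_1X(s_1).$$
The proof is complete.
\end{proof}

\section{Stability and instability of standing waves}\label{S5}

\begin{proof}[\bf Proof of Theorem \ref{mass}]
By \eqref{S}, $(\omega-\omega_0)M(\omega)\le\|\phi_\omega\|_{p+1}^{p+1}$. We test \eqref{quot} with the first eigenfunction of $H$, which is symmetric, and with a multiple of $u(\sqrt\omega\,x)$ for a fixed symmetric $u$. This gives
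$$M(\omega)\le C(\omega-\omega_0)^{\frac2{p-1}},\qquad\text{and}\qquad M(\omega)\le C\omega^{\frac2{p-1}-\frac n2}\quad\text{for }\omega\ge2\omega_0 .$$
So $M\to0$ as $\omega\to\omega_0$, and also as $\omega\to\infty$ if $\kappa>0$.

$(i)$ Let $\kappa\le0$, and suppose that $M'(\omega)=0$. Then $\int\nu h=0$. By Lemma \ref{hdec}, $h$ changes sign once, at some $s_1$, from positive to negative. The function $\Psi$ is strictly increasing, so
$$\int\nu h\Psi=\int\nu h\big(\Psi-\Psi(s_1)\big)<0 .$$
On the other hand, \eqref{T}, $\int\nu\ell=0$ and Lemma \ref{ends} give
$$\int\nu h\Psi=\int\nu(h\cT\ell-\ell\cT h)=\Big[w(h\dot\ell-\ell\dot h)\Big]_{-\infty}^\infty=h(-\infty)\Pi(-\infty)\ge0 .$$
Hence $M'$ has no zero. Since $M>0$ and $M\to0$ at $\omega_0$, we get $M'>0$.

$(ii)$ The function $M$ attains its maximum at some $\omega_*$. By Proposition \ref{key}, every critical point of $M$ is a nondegenerate local maximum. Between two of them there would be a local minimum. So $\omega_*$ is the only critical point.
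\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{stab} and Corollary \ref{two}]
The Hessian $S_\omega''(\phi_\omega)$ acts as $L$ on real parts. On imaginary parts it acts as $H+\omega-\phi_\omega^{p-1}$, which is nonnegative with kernel spanned by $\phi_\omega$. Both operators have essential spectrum $[\omega,\infty)$. By Proposition \ref{GS}, the Hessian therefore has one simple negative eigenvalue, its kernel is spanned by $i\phi_\omega$, and the rest of its spectrum is positive and separated from $0$.

Under these conditions the wave is stable if $M'(\omega)>0$ and unstable if $M'(\omega)<0$ (see \cite{GSS} and \cite[Corollary 3 and Remark 3]{Oht}). If in addition $E\in C^3(H^1)$ and $\omega\mapsto\phi_\omega$ is $C^2$, then the wave is also unstable when $M'(\omega)=0\ne M''(\omega)$ \cite[Corollary 2]{Oht}. This regularity holds in case $(ii)$, where $p>2$. The results of \cite{Oht} also require that the Riesz map of $H^1$ send $\phi_\omega$ into $L^2$. This is true for the inner product $\langle(H+\omega_0+1)\,\cdot,\cdot\rangle$, by \eqref{S}.

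Both statements now follow from Theorem \ref{mass}.
\end{proof}

\section*{Appendix}
We prove the part of Proposition \ref{GS} that is specific to the graph.

\begin{lemma}\label{app}
In setting G, equation \eqref{S} has at most one positive symmetric solution $\phi\in H^1(\Gamma)$. It satisfies $\phi'<0$ on $(0,\infty)$. The operator $L$ on $L^2(\Gamma)$ has trivial kernel and Morse index one.
\end{lemma}
\begin{proof}
\textit{Step 1.} On each edge $\phi''=(\omega+V)\phi-\phi^p$ and $\phi'(0)=-\frac\gamma N\phi(0)\le0$. Since $V\to-\infty$ at the vertex, $\phi'<0$ near it. The function $(\phi')^2-(\omega+V)\phi^2+\frac2{p+1}\phi^{p+1}$ has derivative $-V'\phi^2<0$ and vanishes at infinity, so it is positive. Consequently $\phi''<0$ at any zero of $\phi'$ in $(0,\infty)$. Thus there is no first zero, and $\phi'<0$.

\textit{Step 2.} Let $\phi_1\ne\phi_2$ be two such solutions. Then $\int_0^\infty\phi_1\phi_2(\phi_1^{p-1}-\phi_2^{p-1})\,dx=0$. After relabelling, there is an interval $(x_0,x_1)$, $0<x_0<x_1\le\infty$, on which $\phi_1>\phi_2$, with equality at both ends. Let $X_j$ be the inverse function of $\phi_j$, and put $P_j(a)=\phi_j'(X_j(a))^2$. For $\phi_1(x_1)<a<\phi_1(x_0)$ we have $X_1(a)>X_2(a)$, hence
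$$(P_1-P_2)'(a)=2a\big(V(X_1(a))-V(X_2(a))\big)>0 .$$
But $P_1\ge P_2$ at the lower endpoint and $P_1\le P_2$ at the upper one, a contradiction.

\textit{Step 3.} The positive function $-\phi'$ solves $L(-\phi')=V'\phi$ on each open edge. Hence
$$\langle Lz,z\rangle\ge\int_\Gamma\frac{V'\phi}{|\phi'|}\,z^2\,dx$$
for real $z$ with compact support away from the vertex. By Fatou's lemma this extends to all real $z\in H^1(\Gamma)$ vanishing at the vertex. So the form of $L$ is strictly positive on a subspace of codimension one, and it cannot be nonpositive on a plane. Since $\langle L\phi,\phi\rangle=-(p-1)\|\phi\|_{p+1}^{p+1}<0$, the assertion follows.
\end{proof}

\end{document}
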